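\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[left=2.3cm,top=3.2cm,right=2.3cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks,linkcolor=purple,citecolor=teal]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The Monopole-Fermion Problem \\ beyond Locally Vector-like Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a chiral gauge theory the fermions that fall on a magnetic monopole and those that leave it generally have different spins. A boundary condition that conserves both electric charge and angular momentum is known only for special spectra. We construct one for every anomaly-free Abelian theory supplemented by finitely many Dirac fermions. For a minimal monopole we give the boundary state in closed form, verify the Cardy condition, and compute the condensates and the outgoing states. We then show that no extra fermion is needed when the number of species exceeds a bound linear in the largest charge. For the model with charges $1,5,-7,-8,9$ we find a rotationally invariant conformal boundary condition for the five fermions alone. Electric charge can be conserved as well if there is one additional electron, or at least two generations.
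\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

A massless charged fermion in its lowest partial wave reaches the core of a magnetic monopole \cite{KYG}. At low energy the core acts as a boundary condition on two-dimensional free fermions \cite{Rubakov,Callan,AffleckSagi}. If this boundary condition conserves the charges, a single incoming particle often turns into a state with fractional occupation numbers \cite{CallanS}. Such states can be described by operators attached to topological lines \cite{ML,vB1,vB2}.

Bolognesi, Bucciotti and Luzio \cite{BBL} carried out this analysis in a chiral theory, the Abelianized $\psi\chi\eta$ model. They found a condensate, a boundary condition and a scattering matrix that preserve all the non-anomalous symmetries. Their model is \textit{locally vector-like}: its spectrum is vector-like under the $U(1)$ that carries the magnetic flux. The IN and OUT modes then form the same representation of the rotation group $SU(2)_J$, and a linear condition on the bosonized fields is enough. They left open the theories outside this class, with the $U(1)$ model of charges $1,5,-7,-8,9$ as the prototype. There the IN modes form the representation $\mathbf 1+\mathbf 5+\mathbf 9$ of $SU(2)_J$ and the OUT modes form $\mathbf 7+\mathbf 8$. Even the existence of a symmetric boundary condition is then a problem \cite{vB1,vB2}.

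Two recent works go furthest on this question. Arias-Tamargo, Boyle Smith, Mouland and Vel\'asquez Cotini Hutt \cite{ABMV} solved it when the currents to be preserved account for the whole central charge, and left the generic case open. Ohmori, Watanabe, Wei and Zheng \cite{OWWZ} also solved it when the IN and OUT currents are related by an automorphism, or when their commutants share a conformal subalgebra. This covers several new examples, such as the chiral QED $\{1^5,3,(-2)^4\}$ and the charge-three monopole of the Standard Model. For a general spectrum they propose to add neutral spectators and then gap them. That proposal, including its application to the 1-5-7-8-9 model, assumes the conjecture that Witt equivalent chiral algebras of equal central charge are orbifold equivalent \cite{MR}.

Here we treat general spectra without this conjecture. The argument has four steps.
\begin{enumerate}[i]
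\item Anomaly cancellation says that the IN and OUT fermions carry the same current algebra. We realize a second copy of it in the flavor symmetry of some Dirac fermions, the spectators.
\item We let the monopole exchange the two copies. The commutants of the IN and OUT currents pass to and from the spectators, so they never have to be compared.
\item We restore charge conservation with a rational rotation of the bosons that commute with the non-Abelian currents.
\item Every species supplies one such boson. If there are enough species, these bosons can do the work of the spectators.
\end{enumerate}

Our main results are the following.
\begin{itemize}
\item[(A)] Take any anomaly-free Abelian gauge theory, any Dirac monopole, and any connected symmetry group $G$ that contains the gauge group and the rotations. After the addition of finitely many Dirac fermions, a $G$-symmetric conformal boundary condition exists if and only if $G$ has no perturbative two-dimensional anomaly.
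\item[(B)] Let $G=SU(2)_J\times U(1)^\ell$ be free of this anomaly, and let $Q$ be the dimension of the largest $SU(2)_J$ multiplet. No additional fermion is needed if there are at least $6Q+\ell$ IN species and at least $6Q+\ell$ OUT species. For a $U(1)$ theory and a unit monopole, this covers all but finitely many anomaly-free spectra at each $Q$.
\item[(C)] The 1-5-7-8-9 model has an $SU(2)_J$-symmetric conformal boundary condition with no additional fermion. It has one that also conserves electric charge if we add a single Dirac fermion of charge one, or if we take any number $N_g\geq2$ of generations.
\end{itemize}

We work in the effective theory of the lowest partial waves, at leading order in the gauge coupling. Unlike \cite{BBL}, we do not derive the boundary conditions from a smooth monopole. For a single generation of the 1-5-7-8-9 model with no other massless fermion, we conserve charge and angular momentum together only with a core of finite size. We have not determined its conformal limit.

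The paper is organized as follows. In Sec.~\ref{sec:setup} we formulate the problem and list the known results that we use. In Sec.~\ref{sec:spectators} we construct the boundary state with spectators. In Sec.~\ref{sec:chiral} we complete the derivation of (A) and derive (B). Sec.~\ref{sec:model} is devoted to (C). In Sec.~\ref{sec:scattering} we compute condensates and outgoing states, and we conclude in Sec.~\ref{sec:conclusion}.

\section{Chiral fermions in a Dirac monopole background}
\label{sec:setup}

Consider left-handed Weyl fermions $\psi_b$, and let $q_b\in\Z$ be the Dirac pairing of $\psi_b$ with the monopole. For a $U(1)$ theory and a unit monopole, $q_b$ is the electric charge. The lowest partial wave of $\psi_b$ consists of $|q_b|$ complex 2D fermions of spin $(|q_b|-1)/2$ \cite{KYG}. They are ingoing for $q_b>0$ and outgoing for $q_b<0$. Species with $q_b=0$ play no role. A multiplet of dimension $q$ contributes
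\be
k(q)=\frac{q^3-q}{6}
\ee
to the level of the $SU(2)_J$ current algebra.

The 4D anomaly conditions $\sum q_b=\sum q_b^3=0$ give
\be
N=\sum_{q_b>0}q_b=\sum_{q_b<0}|q_b|\;,\qquad
k=\sum_{q_b>0}k(q_b)=\sum_{q_b<0}k(|q_b|)\;.
\ee
We write the symmetry to be preserved, up to a finite cover, as
\be
G=H\times U(1)^\ell\;,
\ee
where $H$ is semisimple and contains $SU(2)_J$. The IN and OUT modes form $N$-dimensional representations $R$ and $\tilde R$ of $H$. Their $U(1)$ charges are vectors $v_\alpha,\tilde v_\alpha\in\Z^N$, $\alpha=1,\dots,\ell$, constant on each irreducible multiplet. The 2D anomaly of $G$ vanishes when
\be
k_H(R)=k_H(\tilde R)\;,\qquad v_\alpha\cdot v_\beta=\tilde v_\alpha\cdot\tilde v_\beta\equiv K_{\alpha\beta}\;,
\label{anomaly}
\ee
where $k_H$ denotes the levels of the simple factors of $H$. For the gauge group and the rotations, (\ref{anomaly}) follows from 4D anomaly cancellation. For a flavor symmetry it excludes a 2-group with the magnetic one-form symmetry \cite{vB1}.

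\subsection{Boundary conditions in the effective theory}

By unfolding the half-line, a conformal boundary condition becomes a topological interface between two chiral theories $V_{\rm in}$ and $V_{\rm out}$, each made of $N$ complex fermions \cite{vB1,ABMV0,WZ}. The boundary state becomes an operator $D:V_{\rm in}\to V_{\rm out}$. It preserves $G$ if
\be
D\,L_n^{\rm in}=L_n^{\rm out}\,D\;,\qquad D\,J_n^{\rm in}=J_n^{\rm out}\,D
\label{gluing}
\ee
for all the currents $J$ of $G$. Taking commutators shows that (\ref{anomaly}) is necessary \cite{vB1}. We require a finite boundary entropy, $0<\langle0|D|0\rangle<\infty$. If $D$ is a sum of simple boundary conditions, each of them obeys (\ref{gluing}), so we do not need $D$ to be simple.

We will pass through other \textit{holomorphic} theories, meaning chiral CFTs that, like free fermions, have a single sector for each spin structure. Given two of them with chosen $G$ currents, we write $V\simeq V'$ if there is an interface obeying (\ref{gluing}). We use three standard facts of rational conformal field theory.
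\begin{itemize}
\item[(F1)] If two holomorphic theories extend the same rational chiral algebra, with the same stress tensor, they are joined by a topological interface of finite entropy across which that algebra is continuous \cite{DMNO,FSV}. See \cite{ABMV,OWWZ} for the fermionic setting.
\item[(F2)] If a holomorphic theory contains a semisimple current algebra with integrable modules $L_\lambda$, it decomposes as $\bigoplus_\lambda L_\lambda\otimes M_\lambda$, and the coset $M_0$ is rational \cite{GKO,MS}. Suppose that the vacuum is the only state of weight zero in $\bigoplus_\lambda M_\lambda$. Then the $M_\lambda$ have the fusion rules of the $L_\lambda$ and the opposite braiding. In particular, if $\bigoplus_{\lambda\in\mathcal A}L_\lambda$ is a holomorphic theory, so is its mirror $\bigoplus_{\lambda\in\mathcal A}M_\lambda$ \cite{FFRS,Xu}.
\item[(F3)] Topological interfaces can be fused, and their operators multiply. Thus $\simeq$ is an equivalence relation.
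\end{itemize}
We take the coset construction (F2) in its usual physical form, and do not attempt a vertex-algebraic proof of rationality for each coset. The calculation in Sec.~\ref{sec:cardy} does not depend on it.\footnote{A fermionic boundary condition also has a $\Z_2$ class, which controls the presence of an unpaired Majorana mode on an interval with two different ends \cite{BT}. It does not affect (\ref{gluing}), and we do not track it.}

\subsection{The locally vector-like case}
\label{sec:abelian}

We bosonize the fermions as $e^{i\phi_1},\dots,e^{i\phi_N}$. States carry occupation numbers $n\in\Z^N$, and the $U(1)$ currents are $i\,v_\alpha\cdot\partial\phi$. For any rational orthogonal matrix $\cR$, let $\Lambda=\Z^N\cap\cR^{-1}\Z^N$. The boundary state of Boyle Smith and Tong \cite{BT} corresponds to an operator $D_\cR$ that annihilates the states with $n\notin\Lambda$. On the others it rotates $n$ and the oscillators by $\cR$, and multiplies by $|\Z^N/\Lambda|^{1/2}$ and a phase. Hence
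\be
D_\cR^\dagger D_\cR=\sum_{a\in\Lambda^*/\Z^N}e^{2\pi i\,a\cdot n}\;.
\label{abelianfusion}
\ee

Let $E\subset\Q^N$ be the space of vectors that are constant on each multiplet. Suppose that $\cR$ is the identity on $E^\perp$. Then it fixes the roots of the $su(d)$ acting on each multiplet of dimension $d$. The phases are defined up to a character of $\Lambda$, and we choose them so that $D_\cR$ commutes with all these $su(d)$ currents, and so with $H$. Also, since $\Lambda^*=\Z^N+\cR^{-1}\Z^N$, each $a$ in (\ref{abelianfusion}) has a representative $(\cR^{-1}-1)n\in E$.

If $R=\tilde R$ this solves the problem. By (\ref{anomaly}) and Witt's extension theorem \cite{Serre}, a rational isometry of $E$ sends $v_\alpha$ to $\tilde v_\alpha$. For a single $U(1)$ it can be taken to be the reflection
\be
\cR=1-\frac{2\,uu^T}{u^2}\;,\qquad u=v-\tilde v\;.
\label{reflection}
\ee
In the $\psi\chi\eta$ model $v=-\tilde v=(2,2,1,\dots,1)$, with eight entries equal to one. Then (\ref{reflection}) is the scattering matrix of \cite{BBL}. When $R\neq\tilde R$ we need a second ingredient.

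\section{The Callan-Rubakov effect with spectators}
\label{sec:spectators}

\subsection{Exchanging two current algebras}

Let a holomorphic theory $V$ contain two commuting copies $J^{(1)}$, $J^{(2)}$ of the current algebra of $H$, at equal levels. Then
\be
V=\bigoplus_{\lambda,\mu}L_\lambda\otimes L_\mu\otimes M_{\lambda\mu}\;.
\ee
The product of the two copies and their commutant can be embedded in $V$ in a second way, with the copies interchanged. By (F1) and (F2) there is an interface between the two embeddings. It acts as
\be
X\,(x\otimes y\otimes m)=\frac{\delta_{\lambda\mu}}{S_{0\lambda}}\;y\otimes x\otimes m\;,
\qquad x\in L_\lambda\;,\quad y\in L_\mu\;,\quad m\in M_{\lambda\mu}\;,
\label{X}
\ee
where $S$ is the modular matrix of one copy. Directly from (\ref{X}),
\be
XJ^{(1)}_n=J^{(2)}_nX\;,\qquad XJ^{(2)}_n=J^{(1)}_nX\;,
\label{Xgluing}
\ee
and $X$ commutes with every field of the commutant. The stress tensor is the sum of two Sugawara tensors and a coset tensor, so $X$ commutes with it.

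Operators of this kind are known. The coefficients in (\ref{X}) are those of a permutation brane \cite{Recknagel}. Gluing a subalgebra differently from its coset is the method of \cite{QS}, and a similar exchange underlies the domain wall of \cite{Gaiotto}. In the language of \cite{OWWZ}, $X$ is the defect of an automorphism. What we add is that spectators reduce \textit{every} anomaly-free spectrum to this case.

\subsection{The boundary state}

Suppose for now that there is a charge $e=(e_\alpha)$ with unit Dirac pairing, as for a minimal monopole. We add $N$ Dirac fermions of this charge, neutral under the non-Abelian flavor symmetries. They give $N$ IN modes $\chi$ of charge $e$ and $N$ OUT modes $\tilde\chi$ of charge $-e$, all singlets of $H$. We call $\psi$ and $\tilde\psi$ the IN and OUT modes of the original fermions.

Let an auxiliary copy $H'$ of $H$ act on the flavor indices of the spectators, as follows:
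\be
\begin{array}{c|c|c|c|c}
 & H & H' & U(1)_\alpha & \text{direction}\\ \hline
\psi & R & \mathbf 1 & v_\alpha & \text{in}\\
\chi & \mathbf 1 & \tilde R & e_\alpha & \text{in}\\ \hline
\tilde\chi & \mathbf 1 & R & -e_\alpha & \text{out}\\
\tilde\psi & \tilde R & \mathbf 1 & \tilde v_\alpha & \text{out}
\end{array}
\ee
We identify the IN and OUT Fock spaces by $\psi\leftrightarrow\tilde\chi$ and $\chi\leftrightarrow\tilde\psi$. Both become $V=F(R)\otimes F(\tilde R)$, where $F(R)$ is the Fock space of fermions in the representation $R$. The two factors carry currents $J^{(1)}$ and $J^{(2)}$, whose levels agree by (\ref{anomaly}). The physical $H$ current is $J^{(1)}$ on the IN side and $J^{(2)}$ on the OUT side.

The charge vectors in $\Z^{2N}$ are
\be
w_\alpha=(v_\alpha\,;\,e_\alpha,\dots,e_\alpha)\;,\qquad
\tilde w_\alpha=(-e_\alpha,\dots,-e_\alpha\,;\,\tilde v_\alpha)\;.
\ee
They lie in the space $E$ of vectors constant on the multiplets of $R$ and $\tilde R$. Both sets have Gram matrix $K_{\alpha\beta}+Ne_\alpha e_\beta$. So there is a rational isometry $\cR$, trivial on $E^\perp$, with $\cR w_\alpha=\tilde w_\alpha$. Our boundary state is
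\be
D=D_\cR\,X\;.
\label{D}
\ee
Both factors commute with the stress tensor. $X$ turns $J^{(1)}$ into $J^{(2)}$, which commutes with $D_\cR$. The currents $w_\alpha\cdot\partial\phi$ commute with $X$, and $D_\cR$ turns them into $\tilde w_\alpha\cdot\partial\phi$. Therefore $D$ obeys (\ref{gluing}) for the whole of $G$.

\subsection{The spectrum on an interval}
\label{sec:cardy}

The Cardy condition \cite{Cardy} requires that the annulus amplitude count the states on an interval. We now verify it for (\ref{D}), using only free fermions and affine characters $\chi_\lambda$.

For $a\in E$, let $b_{\lambda\mu}(\tau|a)$ be the character of $M_{\lambda\mu}$ with $e^{2\pi i\,a\cdot n}$ inserted. The twisted Fock space, with $n\in\Z^{2N}+a$, also decomposes into modules $L_\lambda\otimes L_\mu$. Call its multiplicity spaces $M^a_{\lambda\mu}$ and their characters $b^a_{\lambda\mu}(\tau)$.

Consider the free fermion partition function with fugacities for the Cartan generators of both copies. The transformation $\tau\to-1/\tau$ turns the insertion of $e^{2\pi i\,a\cdot n}$ into the twist by $a$. There is no mixed term between $a$ and the fugacities, because $E$ is orthogonal to the Cartan subalgebras. The affine characters transform with $S$ and are linearly independent functions of the fugacities. Comparing their coefficients gives
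\be
b_{\lambda\mu}(-1/\tau\,|\,a)=\sum_{\nu,\sigma}S^*_{\lambda\nu}S^*_{\mu\sigma}\;b^a_{\nu\sigma}(\tau)\;.
\label{bmodular}
\ee
Since $X$ commutes with each term of (\ref{abelianfusion}), the annulus amplitude is
\begin{align}
\Tr_V\Big(D^\dagger D\,e^{-\frac{2\pi i}{\tau}(L_0-\frac{c}{24})}\Big)
&=\sum_a\sum_\lambda\frac{\chi_\lambda(-1/\tau)^2\;b_{\lambda\lambda}(-1/\tau\,|\,a)}{S_{0\lambda}^2}\nonumber\\
&=\sum_a\sum_{\mu,\rho,\nu,\sigma}C^{\mu\rho}_{\nu\sigma}\;\chi_\mu(\tau)\chi_\rho(\tau)\,b^a_{\nu\sigma}(\tau)\;,
\label{annulus}
\end{align}
where, by the Verlinde formula \cite{Verlinde},
\be
C^{\mu\rho}_{\nu\sigma}=\sum_\lambda\frac{S_{\lambda\mu}S_{\lambda\rho}S^*_{\lambda\nu}S^*_{\lambda\sigma}}{S_{0\lambda}^2}
=\sum_\kappa\mathcal N_{\kappa\nu}^{\;\mu}\,\mathcal N_{\bar\kappa\sigma}^{\;\rho}\;.
\label{multiplicity}
\ee
The fusion coefficients $\mathcal N$ are non-negative integers. So (\ref{annulus}) is a finite sum of characters of unitary modules with non-negative integer multiplicities, as required. The boundary entropy is finite, with
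\be
\langle0|D|0\rangle=\frac{|\Z^{2N}/\Lambda|^{1/2}}{S_{00}}\;.
\ee

Summarizing, (\ref{D}) is a $G$-symmetric conformal boundary condition whenever (\ref{anomaly}) holds. Spectators contribute equally to the two sides of (\ref{anomaly}), so this condition is also necessary. This gives (A) for minimal monopoles.

\section{Chiral theories without spectators}
\label{sec:chiral}

The spectators were needed only to host the second copy of the current algebra. A multiplet of $d$ complex fermions is made of $su(d)_1$, on which $H$ acts, and one boson that is neutral under $H$. We now use these neutral bosons as the host.

\subsection{Bosonization and lattices}

Let $P$ be a list of irreducible representations of $H$, of dimensions $d_1,d_2,\dots$. It defines a root lattice and its rank,
\be
A_P=\bigoplus_iA_{d_i-1}\;,\qquad \rk P=\sum_i(d_i-1)\;,
\ee
together with an embedding of $H$ in $\prod_iSU(d_i)$ at level $k_H(P)$. Unions of lists are taken with multiplicity.

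Fix $N$ and $K_{\alpha\beta}$. A \textit{realization} of $P$ is a self-dual lattice $\Gamma\subset\Q^N$ containing a copy of $A_P$, together with vectors $v_\alpha\in\Q^N$ orthogonal to $A_P$ and with Gram matrix $K$. The chiral bosons on $\Gamma$ form a holomorphic theory with $G$ currents. The IN fermions are a realization of their list of multiplets, with $\Gamma=\Z^N$, and likewise the OUT fermions. We need three properties.

\paragraph{Existence:} \textit{$P$ has a realization if}
\be
\rk P+\ell+3\leq N\;.
\label{room}
\ee
By the Hasse-Minkowski theorem, a positive definite rational quadratic form in at least four variables represents every positive rational number \cite{Serre}. Diagonalize $A_P\oplus K$ over $\Q$, discarding any null directions of $K$, and embed the basis vectors in $\Q^N$ one at a time. By (\ref{room}), the orthogonal complement of the vectors already placed always has dimension at least four, so the next one can be placed.

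Now complete $A_P$ to an integral lattice $L$ of rank $N$, by adding integer vectors orthogonal to it, and set
\be
\Gamma=L+(\Z^N\cap L^*)\;.
\ee
Since $L\subset L^*$, we have $\Gamma^*=L^*\cap(\Z^N+L)=L+(\Z^N\cap L^*)=\Gamma$.

\paragraph{Uniqueness:} \textit{any two realizations of $P$ are equivalent.} By Witt's extension theorem a rational rotation makes the two copies of $A_P$ and of the $v_\alpha$ coincide. The lattices $\Gamma$ and $\Gamma'$ then intersect in a lattice of rank $N$ that contains $A_P$. Its chiral algebra is rational and contains all the $G$ currents, so (F1) applies. We may therefore write $P\simeq P'$ for lists.

\paragraph{Exchange:} \textit{if $k_H(P')=k_H(P'')$ and $P\cup P'\cup P''$ obeys (\ref{room}), then}
\be
P\cup P'\simeq P\cup P''\;.
\label{exchange}
\ee
A realization of $P\cup P'\cup P''$ contains three commuting $H$ currents $J$, $J'$, $J''$. With the current $J+J'$ it realizes $P\cup P'$, and with $J+J''$ it realizes $P\cup P''$. Apply the interface (\ref{X}) to $J'$ and $J''$. It commutes with $J$ and with the $U(1)$ currents, so it gives (\ref{exchange}).
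\medskip

We can now finish the derivation of (A). Add $f$ Dirac fermions of any nonzero Dirac pairing, neutral under the non-Abelian flavor symmetries. They give the same list $P$ on the two sides, with some number $N_s$ of modes and $\rk P=N_s-f$. Let $P'$ and $P''$ be the original IN and OUT lists, each of rank at most $N-1$. Condition (\ref{room}), with $N+N_s$ bosons, holds for $f\geq N+\ell+1$. Then (\ref{exchange}) is the required boundary condition, for a monopole of any charge.

\subsection{Exchanging one species at a time}

Let now $H=SU(2)_J$, so that a list is a collection of dimensions. Suppose that there are $s$ IN species and $\tilde s$ OUT species, all with $|q_b|\leq Q$. The two lists have ranks $N-s$ and $N-\tilde s$, so in general they do not fit together in $N$ bosons. We will replace one by the other in small steps. Singlets have zero rank and level. We omit them from the lists, although they count in $s$ and $\tilde s$, and we may assume $Q\geq2$.

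Order the IN list increasingly, $q_1\leq q_2\leq\dots$, and the OUT list decreasingly, $\tilde q_1\geq\tilde q_2\geq\dots$. Define the partial levels
\be
x_i=\sum_{l\leq i}k(q_l)\;,\qquad \tilde x_j=\sum_{l\leq j}k(\tilde q_l)\;,
\ee
and let $F$ and $\tilde F$ be the piecewise linear functions on $[0,k]$ with
\be
F(x_i)=\sum_{l\leq i}(q_l-1)\;,\qquad \tilde F(\tilde x_j)=\sum_{l\leq j}(\tilde q_l-1)\;.
\ee
A multiplet of dimension $q$ gives a segment of slope $6/(q(q+1))$. With our ordering $F$ is concave and $\tilde F$ is convex, and both are increasing. The convex function $\tilde F-F$ equals $0$ and $s-\tilde s$ at the two endpoints, so
\be
\tilde F(x)-F(x)\leq\max(0,s-\tilde s)\;.
\label{convex}
\ee

Let $j(i)$ be the largest $j$ with $\tilde x_j\leq x_i$. After the first $i$ IN species have been removed, we keep the list
\be
C_i=(q_{i+1},q_{i+2},\dots)\cup(\tilde q_1,\dots,\tilde q_{j(i)})\;.
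\ee
By (\ref{convex}),
\be
\rk C_i=N-s-F(x_i)+\tilde F(\tilde x_{j(i)})\leq N-\min(s,\tilde s)\;.
\label{rankC}
\ee
The level of $C_i$ falls short of $k$ by $x_i-\tilde x_{j(i)}$, which is smaller than $k(Q)$. In Appendix~\ref{app:buffer} we show that this remainder is the level of a list $B_i$ with
\be
\rk B_i\leq(1+\sqrt2)\,Q-2\;.
\label{rankB}
\ee
We take $B_i$ empty when the remainder is zero. The lists $C_i\cup B_i$ then start with the IN list and end with the OUT list.

To go from $C_{i-1}\cup B_{i-1}$ to $C_i\cup B_i$, we replace
\be
P'=B_{i-1}\cup(q_i)\qquad\text{by}\qquad
P''=B_i\cup(\tilde q_{j(i-1)+1},\dots,\tilde q_{j(i)})\;.
\ee
Both have level $x_i-\tilde x_{j(i-1)}$. Their union with the untouched multiplets is $C_i\cup(q_i)\cup B_{i-1}\cup B_i$. By (\ref{rankC}) and (\ref{rankB}), its rank is at most
\be
N-\min(s,\tilde s)+(3+2\sqrt2)\,Q-5\;.
\ee
Since $3+2\sqrt2<6$, condition (\ref{room}) holds at every step if
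\be
\min(s,\tilde s)\geq6Q+\ell\;.
\label{bound}
\ee
Fusing the interfaces (\ref{exchange}) gives $V_{\rm in}\simeq V_{\rm out}$, which is statement (B).

In particular, every anomaly-free theory satisfies (\ref{bound}) once it has enough generations. Moreover, a $U(1)$ theory that violates (\ref{bound}) has $N\leq6Q^2$. At fixed $Q$ there are only finitely many such spectra.

\section{Monopoles and fermions in the 1-5-7-8-9 model}
\label{sec:model}

The 2D modes of this model are
\be
\begin{array}{c|c|c|c|c}
 & SU(2)_J & U(1)_{\rm e} & U(1)' & \text{direction}\\ \hline
\psi_{1} & \mathbf 1 & 1 & 6 & \text{in}\\
\psi_{5} & \mathbf 5 & 5 & 0 & \text{in}\\
\psi_{9} & \mathbf 9 & 9 & 2 & \text{in}\\
\psi_{-7} & \mathbf 7 & -7 & 0 & \text{out}\\
\psi_{-8} & \mathbf 8 & -8 & 3 & \text{out}
\end{array}
\label{table}
\ee
with $N=15$, $k=140$ and $K=855$. We have included an auxiliary symmetry $U(1)'$, whose charge vector has norm $72$ on both sides. The general results require fifteen spectators in (\ref{D}), or $28$ generations in (\ref{bound}). Some exceptional conformal embeddings \cite{SW,BB} allow us to do much better.

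\subsection{Rotations}

We write $[d]$ for $d$ Majorana fermions of spin $(d-1)/2$, so that a complex multiplet is $2[d]$. We will connect the following theories, all with $c=15$, preserving $SU(2)_J\times U(1)'$:
\be
\begin{array}{c|l|l}
 & \text{content} & \text{level of }SU(2)_J\\ \hline
V_0=V_{\rm in} & 2[9]+2[5]+2[1] & 120+20\\
V_1 & [11]+3[5]+4[1] & 110+30\\
V_2 & [11]+[3]+[7]+9[1] & 110+2+28\\
V_3 & (E_8)_1+2[7] & 84+56\\
V_4=V_{\rm out} & 2[8]+2[7] & 84+56
\end{array}
\label{chain}
\ee
At each step we exhibit a common conformal subalgebra that contains the currents, and apply (F1). Fermions that are not mentioned pass through unchanged.

\subsubsection*{From $V_0$ to $V_1$}

The nine complex fermions $\psi_9$ contain $so(9)_2\times u(1)$, with $c=8+1$. Here the $u(1)$ current is extended by the product of the nine fermions, of weight $9/2$. The same algebra is contained in sixteen Majorana fermions in the spinor of $so(9)$, together with one complex fermion $e^{i\phi}$. The role of the product is now played by $e^{3i\phi}$.

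The representation $\mathbf 9$ is real, so the rotations lie in $so(9)$. On the spinor their weights are $\frac12(\pm1\pm2\pm3\pm4)$, which gives $[11]+[5]$. The product of the nine fermions has $U(1)'$ charge $18$, so $e^{i\phi}$ has charge $6$. We obtain $V_1$, in which $U(1)'$ acts only on the two complex singlets, with charges $(6,6)$.

\subsubsection*{From $V_1$ to $V_2$}

The fifteen Majorana fermions $3[5]$ contain $so(5)_3\times su(2)_{10}$, with $c=5+\frac52$. The second factor mixes the three copies, and the rotations lie in the first. The same algebra is contained in ten Majorana fermions in the adjoint of $so(5)$, together with five in the spin 2 of $su(2)_{10}$. Under rotations the former give $\wedge^2[5]=[7]+[3]$ and the latter are singlets. We obtain $V_2$, with $U(1)'$ acting as before.

\subsubsection*{From $V_4$ to $V_3$}

We now start from the other end. The fermions $\psi_{-8}$ and the $(E_8)_1$ theory share the conformal subalgebra $so(16)_1$. We choose the chirality of the spinor in $\mathbf{248}=\mathbf{120}+\mathbf{128}$ so that, under $u(8)$, it is the sum of the even exterior powers of $\mathbf 8$. This defines $V_3$ and gives $V_4\simeq V_3$.

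Let us locate the symmetries inside $E_8$. The representation $\mathbf 8$ is pseudoreal, so the rotations lie in $usp(8)\subset su(8)$. There are three $usp(8)$ singlets in the $\mathbf{120}$, which form an $su(2)$. There are five in the $\mathbf{128}$, the powers of the symplectic form, which form its spin 2. The commutant of $usp(8)$ thus has dimension eight and no center, so it is $su(3)$. It contains the $E_8$ root $\alpha=(\frac12,\dots,\frac12)$, so it has level one and its own commutant is $E_6$. Therefore
\be
SU(2)_J\subset E_6\;,\qquad U(1)'\subset SU(3)\;,
\ee
where we refer only to the $E_8$ part of the rotations. The charge vector of $U(1)'$ is $(3,\dots,3)=6\alpha$. It acts on the triplet of $SU(3)$ with charges $(6,-6,0)$.

The rotations have index $84$ in $E_6$. Now $E_6$ has a $G_2$ subalgebra of index $3$, whose principal $su(2)$ has index $3\cdot28=84$. By Dynkin's classification, $E_6$ has a single conjugacy class of $su(2)$ subalgebras of index $84$ \cite{Dynkin}. We can therefore choose this $G_2$ so that the rotations are its principal $su(2)$. As a check, the $\mathbf{27}$ of $E_6$ is the traceless part of $\wedge^2\mathbf 8$ for $usp(8)$ and of ${\rm Sym}^2\,\mathbf 7$ for $G_2$. Both give spins $2$, $4$ and $6$.

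\subsubsection*{From $V_3$ to $V_2$}

On one of the two multiplets $[7]$ the rotations are the principal $su(2)$ of $(G_2)_1\subset so(7)_1$. Let $Y$ be the product of $(E_8)_1$ and these seven Majorana fermions, with $c=\frac{23}{2}$. On $Y$ the rotations lie in the diagonal subalgebra
\be
(G_2)_4\subset(G_2)_3\times(G_2)_1\;.
\ee
This algebra has $c=7$. It is conformally embedded in fourteen Majorana fermions in the adjoint of $G_2$, whose Fock space is
\be
W=L_{\mathbf 1}\oplus L_{\mathbf{14}}\oplus L_{\mathbf{77}}\oplus L_{\mathbf{182}}\;.
\label{W}
\ee
The four primaries have weights $0,\frac12,1,\frac32$. Under rotations the fourteen fermions are $[11]+[3]$.

Decompose $Y=\bigoplus_\lambda L_\lambda\otimes M_\lambda$ under $(G_2)_4$. In Appendix~\ref{app:G2} we check that the vacuum is the only state of weight zero in the $M_\lambda$. By (F2), the mirror of (\ref{W}),
\be
U=M_{\mathbf 1}\oplus M_{\mathbf{14}}\oplus M_{\mathbf{77}}\oplus M_{\mathbf{182}}\;,
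\label{U}
\ee
is a holomorphic theory with $c=\frac92$. It contains the $su(3)$ currents. In the same appendix we find that $U$ has exactly nine fields of weight $\frac12$, in the representation $\mathbf 3+\bar{\mathbf 3}+\mathbf 1+\mathbf 1+\mathbf 1$ of $SU(3)$. Such fields generate a decoupled free fermion theory \cite{GS}, and nine of them saturate the central charge. So $U=9[1]$.

The theories $Y$ and $W\otimes U$ share the conformal subalgebra $L_{\mathbf 1}\otimes M_{\mathbf 1}$. Restoring the second $[7]$, we find that $V_3$ is equivalent to $[11]+[3]+[7]+9[1]$. Here $U(1)'$ acts on two complex singlets with charges $(6,-6)$. After conjugating one of them, this is $V_2$.
\medskip

Summarizing, the fusion of the four interfaces is a conformal boundary condition for the five fermions (\ref{table}) that preserves $SU(2)_J\times U(1)'$. We call it $\Phi$.

\subsection{Electric charge}

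To conserve $U(1)_{\rm e}$ we first move its charge vector, with the reflection (\ref{reflection}), to a direction that passes through $\Phi$. A second reflection on the OUT side moves it to its physical value. The only requirement is that all these vectors be rational, constant on multiplets, and of equal norm.

Add one Dirac fermion of charge one, with modes $\chi$ and $\tilde\chi$. The norm of the charge vector becomes
\be
856=28^2+72\;.
\ee
So we can give charge $28$ to the spectator, and the $U(1)'$ charges to the other fermions. Listing the charges of $(\chi;\psi_1,\psi_5,\psi_9)$ and of $(\tilde\chi;\psi_{-7},\psi_{-8})$, the boundary condition is
\be
(1;1,5,9)\ \xrightarrow{\ D_{\cR_1}\ }\ (28;6,0,2)\ \xrightarrow{\ 1\otimes\Phi\ }\ (28;0,3)\ \xrightarrow{\ D_{\cR_2}\ }\ (-1;-7,-8)\;.
\label{oneelectron}
\ee
It preserves $SU(2)_J\times U(1)_{\rm e}$.

With $N_g\geq2$ generations no spectator is needed. We apply $\Phi$ to one generation at a time, after moving the whole charge vector, of norm $855N_g$, onto the others. For $N_g\geq3$ the other generations contain at least four multiplets, so a rational vector of this norm exists by the Hasse-Minkowski theorem. For $N_g=2$ the other generation is first of IN type and then of OUT type. The two vectors we need are read from
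\be
1710=39^2+5\cdot3^2+9\cdot4^2=7\cdot2^2+8\cdot\left(\tfrac{29}{2}\right)^2\;.
\ee
This completes the derivation of (C).

For one generation and no spectator the method fails, because $855/72$ is not the square of a rational number. We can still use (\ref{oneelectron}), and confine the spectator to $r<r_0$ by imposing $\chi=\tilde\chi^\dagger$ at $r_0$. This condition conserves energy, charge and angular momentum. Only the five chiral fermions then propagate outside the core, but the size $r_0$ breaks scale invariance.

\section{Condensates and scattering}
\label{sec:scattering}

We return to the boundary state (\ref{D}), for a $U(1)$ theory with a unit monopole and $H=SU(2)_J$. The multiplets of $F(R)\otimes F(\tilde R)$ are labeled by the original species $b$. For $\cR$ we take the reflection (\ref{reflection}) along $u=w-\tilde w$. On the multiplet $b$ its entries are
\be
u_b=|q_b|+1\;,\qquad u^2=\sum_b|q_b|\,(|q_b|+1)^2\;.
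\ee

\subsection{Operators and condensates}

For normalized primaries of weight $h$, the boundary state gives \cite{CL}
\be
\big|\langle\mathcal O_{\rm out}^\dagger(r)\,\mathcal O_{\rm in}(r)\rangle\big|
=\frac{|\langle\mathcal O_{\rm out}|D|\mathcal O_{\rm in}\rangle|}{\langle0|D|0\rangle}\;\frac{1}{(2r)^{2h}}\;.
\label{onepoint}
\ee
By (\ref{gluing}), no condensate breaks $G$. Let $\mathcal O_{\rm in}$ lie in $L_j\otimes L_{j'}\otimes M_{jj'}$, with occupation numbers $n$. It takes part in a condensate if and only if $j=j'$ and $n\in\Lambda$. Its partner is then the normalized image under $D$, and the coefficient in (\ref{onepoint}) is
\be
\frac{1}{d_j}=\frac{S_{00}}{S_{0j}}=\frac{\sin\frac{\pi}{k+2}}{\sin\frac{(2j+1)\pi}{k+2}}\;.
\ee

The operator $\mathcal O_{\rm in}=e^{iw\cdot\phi}$ has $j=0$, and its partner is $e^{i\tilde w\cdot\phi}$. This condensate contains $q_b^2$ fields of each 4D species, spectators included, with radial derivatives. It has the fermion content of the 't Hooft vertex, as was found in \cite{BBL} for the $\psi\chi\eta$ model.

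There are also condensates with $j\neq0$. In the 1-5-7-8-9 model, take the spin 2 part of $\psi_5^\dagger\psi_5$, times the $H'$ spin 2 part of $\chi^\dagger\chi$ in the multiplet $\mathbf 7$. Its partner is the spin 2 part of $\psi_{-7}^\dagger\psi_{-7}$ times a bilinear in $\tilde\chi$. In 2D this eight-fermion condensate has modulus
\be
\frac{\sin(\pi/142)}{\sin(5\pi/142)}\;\frac{1}{(2r)^4}\;.
\ee

\subsection{The outgoing state}

Send in one fermion $\psi_b$, of spin $j=(q_b-1)/2$. The number current of each multiplet commutes with $X$ and is rotated by $\cR$. So the OUT state has definite fermion number in each multiplet $c$,
\be
\mathcal S_{cb}=\delta_{cb}-\frac{2\,|q_c|\,(|q_c|+1)\,(q_b+1)}{u^2}\;.
\label{Smatrix}
\ee
For $q_c<0$ this counts the original fermions of species $c$. For $q_c>0$ it counts spectators.

These numbers do not yet specify the state. The IN fermion belongs to $L_j\otimes L_0\otimes M_{j0}$. The interface exchanges the two current algebras and rotates the neutral bosons. So the OUT state belongs to
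\be
L_0\otimes L_j\otimes M^a_{j0}\;,\qquad a=-\frac{2(q_b+1)}{u^2}\,u\;.
\label{outstate}
\ee
To identify its sector, let $\mathcal W^{(i)}_\kappa$ be the Verlinde line that acts as $S_{\kappa\lambda}/S_{0\lambda}$ on the module $L_\lambda$ of the $i$-th copy. Unitarity of $S$ gives
\be
XX^\dagger=\sum_\kappa\mathcal W^{(1)}_\kappa\,\mathcal W^{(2)}_{\bar\kappa}\;.
\ee
The term $\kappa$ in (\ref{multiplicity}) counts the operators at the end of the corresponding line. The representation (\ref{outstate}) occurs there once, for $\kappa=j$. The outgoing excitation is thus attached to $\mathcal W^{(1)}_j\mathcal W^{(2)}_j$, times the invertible twist $a$. This line has quantum dimension $d_j^2$, and is non-invertible for $0<j<k/2$.

We can also find how the energy is shared. The stress tensor of $\tilde\psi$ is the sum of a Sugawara term, a term for the neutral boson of each species, and a remaining coset term. The state (\ref{outstate}) has weight $j(j+1)/(k+2)$ under the first, $\mathcal S_{cb}^2/(2|q_c|)$ under the second, and zero under the third. By the conformal Ward identity, each term carries energy in proportion to its weight. The total weight is $\frac12$, so the original fermions carry the fraction
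\be
\epsilon_b=\frac{q_b^2-1}{2(k+2)}+\sum_{q_c<0}\frac{\mathcal S_{cb}^2}{|q_c|}\;.
\ee

In the 1-5-7-8-9 model with fifteen spectators, $u^2=2180$. For an incoming $\psi_9$, summing over the spectator flavors, we find the fermion numbers
\be
(\tilde\chi,\ \psi_{-7},\ \psi_{-8})=-\frac{1}{109}\,(13,\ 56,\ 72)\;,\qquad
\epsilon_9=\frac{20}{71}+\frac{1096}{109^2}\;.
\ee
The outgoing charge is $(13+7\cdot56+8\cdot72)/109=9$, as it should be. The angular momentum is carried entirely by $\psi_{-7}$ and $\psi_{-8}$.
\medskip

The fractions (\ref{Smatrix}) extend the microtons of \cite{BBL} to arbitrary charges. In \cite{vB2} it was anticipated that in a general chiral theory the topological defect should involve the rotation group, and the lines $\mathcal W_j$ realize this. Non-invertible lines were found for particular spectra in \cite{ABMV,OWWZ}, while the outgoing sectors of the 1-5-7-8-9 model were left undetermined in \cite{OWWZ}. The relation between twisted sectors and 4D partial-wave unitarity is studied in \cite{CGWW} for Abelian boundary states. We have not extended that analysis to (\ref{D}).

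\section{Conclusion}
\label{sec:conclusion}

We studied the Callan-Rubakov problem when the IN and OUT fermions form different representations of the rotation group. The main tool was the exchange of two copies of a current algebra, which avoids any comparison between the two cosets.
\begin{itemize}
\item With Dirac spectators, the 2D anomaly is the only obstruction to a symmetric conformal boundary condition. For a minimal monopole the boundary state (\ref{D}) is explicit, and it determines the condensates and the outgoing states.
\item With enough species the theory supplies its own spectators. The sufficient condition (\ref{bound}) is linear in the largest charge.
\item In the 1-5-7-8-9 model, the chain (\ref{chain}) preserves rotations with no additional field. One electron, or a second generation, is enough to conserve electric charge too.
\end{itemize}

Two questions remain. The first is whether theories with few species, such as a single generation of the 1-5-7-8-9 model, always have a conformal boundary condition that conserves both charge and angular momentum. The second is dynamical. Our boundary conditions are not unique, and we have not studied their stability. Deciding which one describes a given monopole requires a model of its core.

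\appendix

\section{Conventions}

Fock spaces are in the Neveu-Schwarz sector unless a twist is indicated, and characters include the factor $e^{-2\pi i\tau c/24}$. Levels are normalized so that $d$ complex fermions give $su(d)_1$ and $d\geq5$ Majorana fermions give $so(d)_1$. Thus $[d]$ contributes $(d^3-d)/12$ to the level of $SU(2)_J$. Modules of $su(2)_k$ are labeled by the spin $j\leq k/2$, with
\be
S_{jj'}=\sqrt{\frac{2}{k+2}}\;\sin\frac{\pi(2j+1)(2j'+1)}{k+2}\;.
\ee
For $G_2$, the representations $\mathbf 7$, $\mathbf{27}$, $\mathbf{77}$, $\mathbf{182}$ are the traceless symmetric tensors of rank one to four. The other representation of dimension $77$ is denoted $\mathbf{77}'$.

\section{Lists of small rank}
\label{app:buffer}

Let $\rho(x)$ be the smallest rank of a list of $SU(2)$ multiplets with level $x$. We first show that
\be
\rho(x)\leq2\sqrt x\;.
\label{sqrt}
\ee
The multiplets of dimension $2,3,4$ have levels $1,4,10$ and ranks $1,2,3$. For $x=1,\dots,19$, always using the largest one that fits gives the ranks
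\be
1,2,3,2,3,4,5,4,5,3,4,5,6,5,6,7,8,7,8\;,
\ee
which obey (\ref{sqrt}). For $x\geq20$, let $p\geq5$ be the largest integer with $k(p)\leq x$, and set $y=x-k(p)$. Then $y<k(p+1)-k(p)=p(p+1)/2$. By induction $\rho(x)\leq p-1+2\sqrt y$. Squaring, this is at most $2\sqrt x$ provided that
\be
p-1+4\sqrt y\leq\tfrac23\,p(p+1)\;.
\ee
The left-hand side is smaller than $p-1+\sqrt2\,(2p+1)$. At $p=5$ this is $4+11\sqrt2<20$, and for larger $p$ the right-hand side grows faster. This proves (\ref{sqrt}).

Now let $0<x<k(Q)$, and define $p$ and $y$ in the same way. Then $p\leq Q-1$ and $y<Q^2/2$, so
\be
\rho(x)\leq p-1+2\sqrt y\leq Q-2+\sqrt2\,Q\;,
\ee
which is (\ref{rankB}).

\section{The nine free fermions}
\label{app:G2}

A state of weight $h$ in $M_\lambda$ corresponds to a $(G_2)_4$ primary of $Y$, in the representation $\lambda$, with weight $h_\lambda+h$. All the weights of $Y$ lie in $\frac12\Z$. The only integrable representations with $h_\lambda\in\frac12\Z$ are the four in (\ref{W}). So the states of weight $0$ and $\frac12$ are found by counting these four representations in $Y$ up to weight two.

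Under $G_2\times SU(3)$ the $E_8$ currents decompose as
\be
\mathbf{248}=(\mathbf{14}+\mathbf{64},\mathbf 1)+(\mathbf 1,\mathbf 8)+(\mathbf{27},\mathbf 3+\bar{\mathbf 3})\;.
\ee
The states of $Y$ at low weight are
\begin{align}
Y_{1/2}&=\mathbf 7\;,\qquad Y_1=\mathbf{248}+\wedge^2\mathbf 7\;,\qquad
Y_{3/2}=\mathbf{248}\otimes\mathbf 7+\wedge^3\mathbf 7+\mathbf 7\;,\nonumber\\
Y_2&=(\mathbf 1+\mathbf{248}+\mathbf{3875})+\mathbf{248}\otimes\wedge^2\mathbf 7+\wedge^4\mathbf 7+\mathbf 7\otimes\mathbf 7\;,
\end{align}
with $\wedge^2\mathbf 7=\mathbf 7+\mathbf{14}$ and $\wedge^3\mathbf 7=\wedge^4\mathbf 7=\mathbf 1+\mathbf 7+\mathbf{27}$. We need the products
\begin{align}
\mathbf{14}\otimes\mathbf 7&=\mathbf 7+\mathbf{27}+\mathbf{64}\;,\nonumber\\
\mathbf{27}\otimes\mathbf 7&=\mathbf 7+\mathbf{14}+\mathbf{27}+\mathbf{64}+\mathbf{77}\;,\nonumber\\
\mathbf{64}\otimes\mathbf 7&=\mathbf{14}+\mathbf{27}+\mathbf{64}+\mathbf{77}+\mathbf{77}'+\mathbf{189}\;,\nonumber\\
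\mathbf{14}\otimes\mathbf{14}&=\mathbf 1+\mathbf{14}+\mathbf{27}+\mathbf{77}+\mathbf{77}'\;,\nonumber\\
\mathbf{27}\otimes\mathbf{14}&=\mathbf 7+\mathbf{14}+\mathbf{27}+\mathbf{64}+\mathbf{77}+\mathbf{189}\;,\nonumber\\
\mathbf{64}\otimes\mathbf{14}&=\mathbf 7+\mathbf{27}+2\times\mathbf{64}+\mathbf{77}+\mathbf{182}+\mathbf{189}+\mathbf{286}\;.
\end{align}
There is no $\mathbf{14}$ in $Y_{1/2}$, no $\mathbf{77}$ in $Y_1$ and no $\mathbf{182}$ in $Y_{3/2}$. So the vacuum is the only state of weight zero in the $M_\lambda$. The states of weight $\frac12$ are counted as follows.
\begin{itemize}
\item $Y_{1/2}$ has no singlet, so $M_{\mathbf 1}$ contributes nothing.
\item $Y_1$ has two copies of $\mathbf{14}$. One is the $(G_2)_4$ current, which descends from the vacuum. So $M_{\mathbf{14}}$ contributes one $SU(3)$ singlet.
\item $Y_{3/2}$ has seven copies of $\mathbf{77}$, six from $\mathbf{27}\otimes\mathbf 7$ and one from $\mathbf{64}\otimes\mathbf 7$. The descendants at this weight form $\mathbf{14}\otimes\mathbf 7$, which has none. So $M_{\mathbf{77}}$ contributes $\mathbf 3+\bar{\mathbf 3}+\mathbf 1$.
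\item $Y_2$ has one $\mathbf{182}$ in $\mathbf{64}\otimes\mathbf{14}$ and one in the $\mathbf{3875}$. Indeed, under $E_6$ the latter contains a single $\mathbf{650}\subset\mathbf{27}\otimes\overline{\mathbf{27}}$, which has one $\mathbf{182}$. Its other constituents are $\mathbf 1$, $\mathbf{27}$, $\mathbf{78}$, $\wedge^2\mathbf{27}$ and their conjugates, which have none. Exactly one $\mathbf{182}$ is a descendant, that of the primary $\mathbf{64}\subset Y_1$. It is not null, because at level four the first null vector over the $\mathbf{64}$ is at grade two. So $M_{\mathbf{182}}$ contributes one singlet.
\end{itemize}
In total (\ref{U}) has $1+7+1=9$ fields of weight $\frac12$. This matches its central charge $\frac92$, which was not used in the count.

\end{document}
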